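\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
{\large\bf Geometric invariants which determine smooth cuspidal edges}\\[2mm]
Claude. Autonomous unpublished manuscript
\begin{quote}
{\small
We prove that a $C^\infty$ cuspidal edge with non-zero limiting normal
curvature is determined, as a germ, by its first fundamental form, its
cuspidal curvature and its cusp-directional torsion. At a generic zero of
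the limiting normal curvature, we give a necessary and sufficient
condition on the $3$-jet for this to remain true. We also remove real
analyticity from Kossowski's realization theorem for cuspidal edges, and
show that it cannot be removed from the isometric duality.}
\end{quote}
\end{center}

\section{Introduction}
The cuspidal edge is the simplest singularity of wave fronts in $\R^3$.
Its singular curve carries four basic functions: the singular curvature
$\kappa_s$ and the limiting normal curvature $\kappa_\nu$ \cite{SUY}, the
cuspidal curvature $\kappa_c$ \cite{MSUY}, and the cusp-directional
torsion $\kappa_t$ \cite{MS}. Martins and Saji \cite[Theorem 6.1]{MS}
proved that the values of
$\kappa_s,\kappa_s',\kappa_\nu,\kappa_\nu',\kappa_c,\kappa_t$ at a point
with $\kappa_\nu\ne0$ determine the cuspidal edge up to order three.
Fukui \cite{F} later described the terms of every order by means of the
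normal sections of the surface.

The numbers $\kappa_s$, $\kappa_s'$ and $\kappa_\nu\kappa_c$ are intrinsic
\cite{SUY,MSUY}. So it is natural to ask whether the first fundamental
form, together with the functions $\kappa_c$ and $\kappa_t$, determines the
cuspidal edge itself. For real analytic germs with $\kappa_\nu\ne0$ this
follows from the work of Naokawa, Umehara and Yamada \cite{NUY}, which
refines the realization theorem of Kossowski \cite{K}; see also
\cite{HNUY}. They also found that such a germ has an \emph{isometric dual},
a second cuspidal edge with the same first fundamental form and the same
singular curve. These results rest on the Cauchy--Kovalevskaya theorem.
Honda, Naokawa, Saji, Umehara and Yamada
\cite[Introduction, problem (3)]{HNSUY} asked whether the dual can be
constructed in the $C^\infty$ category.

In this paper we assume no analyticity, and we allow $\kappa_\nu$ to
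vanish. We show (Theorem \ref{thm:main}) that the first fundamental form,
$\kappa_c$ and $\kappa_t$ determine a $C^\infty$ cuspidal edge up to
\emph{every} order, provided that the curvature of its singular curve does
not vanish to infinite order. If $\kappa_\nu(0)\ne0$, they determine the
$C^\infty$ \emph{germ}. One may expect the latter whenever the singular
curve has non-zero curvature, but this is false. Set
\begin{equation}\label{eq:Delta}
\Delta=(\kappa_\nu'+\kappa_s\kappa_t)\kappa_c^2+4\kappa_t^3,
\end{equation}
and suppose that $\kappa_\nu=0$ and $\kappa_\nu'\Delta\ne0$ at the origin.
We prove that the germ fails to be determined if and only if
\begin{equation}\label{eq:star}
\kappa_\nu'\kappa_t<0\quad\text{and}\quad\kappa_\nu'\Delta<0
\end{equation}
at the origin. (The quantity $\Delta$ also governs ridge points
\cite{Te}.) For $C^\infty$ germs we leave open the cases
$\kappa_\nu=\kappa_\nu'=0$ and $\kappa_\nu=\Delta=0$. They have codimension
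two, so the question is settled at every point of a generic cuspidal edge.

Furthermore, we show (Theorem \ref{thm:real}) that every non-parabolic
$C^\infty$ Kossowski metric of type $A_2$ is the first fundamental form of
a $C^\infty$ cuspidal edge. One can prescribe $\kappa_\nu\ne0$ exactly and
$\kappa_t$ approximately. In contrast with the analytic case, one cannot
always prescribe both exactly, and the isometric dual need not exist
(Corollary \ref{cor:dual}). This answers the problem of \cite{HNSUY} in
the negative.

The difficulty is that the Gauss--Codazzi equations change type along the
singular curve. For regular surfaces, isometric embedding across a change
of type goes back to Lin \cite{L}. We follow Han and Khuri \cite{HK2} in
solving first on the elliptic side and then on the hyperbolic side. Energy
estimates for uniqueness on the hyperbolic side were used in \cite{HK1}.
For uniqueness on the elliptic side, we apply a theorem of Iwaniec and
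\v{S}ver\'ak \cite{IS} to a variant of the classical rotation field of a
pair of isometric surfaces.

\section{Preliminaries}
All maps are of class $C^\infty$ unless otherwise stated. A function is
\emph{flat} at a point if its Taylor series there is zero. A map-germ
$f:(\R^2,0)\to\R^3$ is a \emph{cuspidal edge} if it is
$\mathcal A$-equivalent to $(u,v^2,v^3)$. Two germs $f,\tilde f$ are
\emph{congruent} if $f=\Phi\circ\tilde f\circ\phi$ for an isometry $\Phi$
of $\R^3$ and a diffeomorphism-germ $\phi$.

Take coordinates such that, along the $u$-axis, $f_v=0$ and $f_u,f_{vv}$
are orthonormal. With $\nu=f_u\times f_{vv}$ there, the invariants above
are the following functions of $u$:
\[
\kappa_s=\inner{f_{uu}}{f_{vv}},\quad
\kappa_\nu=\inner{f_{uu}}{\nu},\quad
\kappa_t=\inner{f_{uvv}}{\nu},\quad
\kappa_c=\inner{f_{vvv}}{\nu}.
\]
The space curve $f(u,0)$ has curvature $(\kappa_s^2+\kappa_\nu^2)^{1/2}$.
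We use three known results.

\begin{fact}[\cite{KRSUY}]\label{f:crit}
Let $f$ have a unit normal field $\nu$, and let $f_v(0)=0$, $f_u(0)\ne0$.
Then $f$ is a cuspidal edge at $0$ if and only if $\nu_v\ne0$ and
$\det(f_u,f_v,\nu)_v\ne0$ at $0$.
\end{fact}

\begin{fact}[\cite{IS}]\label{f:IS}
Let $U\subset\R^2$ be a bounded domain and let $N\in W^{1,2}(U,\R^2)$ be
continuous. Suppose that $|dN|^2\le\mathcal K\det dN$ almost everywhere,
where $1\le\mathcal K\in L^1(U)$. Then $N$ is a homeomorphism followed by a
holomorphic function. In particular, $N$ is constant if it is constant on
a non-empty open set.
\end{fact}

\begin{fact}[see {\cite[Chapter 16]{Ta}}]\label{f:hyp}
A symmetrizable hyperbolic (for instance, strictly hyperbolic) quasilinear
system in two variables has a unique local smooth solution for smooth
periodic or compactly supported data. The solution continues as long as it
is bounded in $C^1$ and its values stay in a compact set where the system
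is hyperbolic. It depends smoothly on parameters in the data, and
existence on a given compact time interval is an open condition on these
parameters.
\end{fact}

\section{Normal form of the first fundamental form}
A \emph{Kossowski metric of type $A_2$} (cf.\ \cite{K,HNUY}) is a metric
which in suitable coordinates reads
\[
E\,du^2+2vF\,du\,dv+v^2G\,dv^2,\qquad
E>0,\quad EG-F^2>0,\quad E_v(u,0)=0.
\]
The first fundamental form of a cuspidal edge is of this kind, since $f_v$
is divisible by $v$. The following coordinates are a special case of the
orthogonal ones used in \cite{HNUY}.

\begin{lemma}\label{lem:normal}
Such a metric can be written as
\begin{equation}\label{eq:metric}
ds^2=A^2du^2+v^2dv^2,\qquad A(u,0)=1,\quad A_v=-vk,
\end{equation}
with smooth functions $A,k$. The coordinates, centred at a given singular
point, are unique up to $(u,v)\mapsto(\pm u,\pm v)$.
\end{lemma}
\begin{proof}
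Write the metric as $\omega_1^2+\omega_2^2$, where
$\omega_1=(E\,du+vF\,dv)/\sqrt E$, $\omega_2=vB\,dv$ and $B>0$. Both
$d\omega_i$ vanish on the $u$-axis. Hence there is a smooth $1$-form
$\omega$ with $d\omega_1=\omega\wedge\omega_2$ and
$d\omega_2=-\omega\wedge\omega_1$. The forms
$\theta_1=\cos\phi\,\omega_1+\sin\phi\,\omega_2$ and
$\theta_2=-\sin\phi\,\omega_1+\cos\phi\,\omega_2$ satisfy
\[
d\theta_1=(\omega+d\phi)\wedge\theta_2,\qquad
d\theta_2=-(\omega+d\phi)\wedge\theta_1 .
\]
The equation $d\theta_2=0$ with $\phi(u,0)=0$ is a non-characteristic first
order Cauchy problem for $\phi$, so it has a solution. Then $\theta_2=dt$
with $t=Bv^2/2+O(v^3)$, and $t=\tilde v^2/2$ for a defining function
$\tilde v$ of the axis. Let $\tilde u$ be the first integral of
$\theta_1=0$ which equals the arc-length on the axis. Then
$\theta_1=A\,d\tilde u$. On the axis $A=1$, and $A_{\tilde v}=0$ because
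$d\theta_1$ vanishes there. Uniqueness holds since, in \eqref{eq:metric},
$v^2/2$ is the distance to the axis and is attained only along
$u=\text{const}$.
\end{proof}

The metric is called \emph{non-parabolic} at the points of the axis where
$k_v\ne0$. Let $f$ have the first fundamental form \eqref{eq:metric}. Then
$e_1=f_u/A$, $e_2=f_v/v$ and $\nu=e_1\times e_2$ form a smooth orthonormal
frame. By $f_{uv}=f_{vu}$, there are functions $p,r,s$ such that
\begin{equation}\label{eq:frame}
\begin{aligned}
de_1&=k\,du\;e_2+\big(p\,du+(vr/A)\,dv\big)\nu,\\
de_2&=-k\,du\;e_1+(r\,du+s\,dv)\nu .
\end{aligned}
\end{equation}
The integrability conditions are
\begin{equation}\label{eq:GC}
ps-\frac{vr^2}{A}=k_v,\qquad
p_v+ks=\Big(\frac{vr}{A}\Big)_u,\qquad (Ar)_v=As_u,
\end{equation}
and on the axis we have
\[
\kappa_s=k,\quad\kappa_\nu=p,\quad\kappa_t=r,\quad\kappa_c=2s,\quad
\kappa_\nu\kappa_c=2k_v .
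\]
Conversely, a solution of \eqref{eq:GC} gives a frame, and hence a map $f$
with $df=Ae_1du+ve_2dv$, unique up to an orientation preserving isometry.
By Fact \ref{f:crit}, $f$ is a cuspidal edge exactly where $s\ne0$ on the
axis. A reflection of $\R^3$ changes the signs of $p,r,s$. Replacing $v$ by
$-v$ changes the sign of $\kappa_c$ and preserves
$\kappa_s,\kappa_\nu,\kappa_t$.

\section{Pairs of isometric cuspidal edges}
Let $f,\tilde f$ be cuspidal edges with the first fundamental form
\eqref{eq:metric} and the same function $\kappa_c$. Then they have the same
$\kappa_\nu$. Let $P,R,S$ be the differences $\tilde p-p$, $\tilde r-r$,
$\tilde s-s$, and let $\bar p,\bar r,\bar s$ be the corresponding means. We
work near the origin, where $\bar s\ne0$, and set
\[
w=(R,S),\qquad a=\bar p/\bar s,\qquad b=\bar r/(A\bar s).
\]
Subtracting the equations \eqref{eq:GC}, we get $P=2vbR-aS$ and
\begin{equation}\label{eq:lin}
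(AR)_v=AS_u,\qquad (2vbR-aS)_v+kS=(vR/A)_u .
\end{equation}
The two maps have the same $\kappa_t$ if and only if $w=0$ on the axis.
They differ by an orientation preserving isometry if and only if
$w\equiv0$.

The characteristic directions of \eqref{eq:lin} are the zeros of the
quadratic form
\[
\Pi(X,Y)=aX^2+2vbXY+(v/A)Y^2 .
\]
Its discriminant is $\mathcal D=-v\,d$, where $d=a/A-vb^2$. We call a point
\emph{hyperbolic} if $\mathcal D>0$ and \emph{elliptic} if $\mathcal D<0$.

\subsection{Taylor series}
\begin{lemma}\label{lem:jet}
If $w=0$ on the axis, and $\kappa_s$ or $\kappa_\nu$ is not flat at $0$,
then $w$ is flat at $0$.
\end{lemma}
\begin{proof}
We compute in $\R[[u]][[v]]$. Suppose that $R\equiv S\equiv0\bmod v^m$ with
$m\ge1$, and let $S_m(u)$ be the coefficient of $v^m$ in $S$. The first
equation of \eqref{eq:lin} gives $R\equiv0\bmod v^{m+1}$. The second then
gives $(aS)_v\equiv kS\bmod v^{m+1}$.

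Write $a=a_0(u)+a_1(u)v+\cdots$, so that $a_0=2\kappa_\nu/\kappa_c$. The
coefficient of $v^{m-1}$ shows that $a_0S_m=0$. Thus $S_m=0$ if
$a_0\ne0$ in $\R[[u]]$. If $a_0=0$, then $a_1=-\kappa_s$, because
$\bar p_v=-k\bar s$ on the axis. The coefficient of $v^m$ now gives
$(m+2)\kappa_sS_m=0$, and again $S_m=0$. Induction on $m$ completes the
proof.
\end{proof}

\subsection{Hyperbolic points}
Take coordinates $(t,z)$ in which the level curves of $t$ are
non-characteristic. Then \eqref{eq:lin} becomes $w_t=Mw_z+Bw$. Write
$M=mI+M_0$ with $M_0$ trace-free. Then $M_0^2=DI$, where $D$ is a positive
multiple of $\mathcal D$. Set
\[
H={}^tM_0M_0+DI,\qquad e=\inner{Hw}{w}=|M_0w|^2+D|w|^2,\qquad
j=\inner{HMw}{w}.
\]
The matrix $HM$ is symmetric, and $j=me+2D\inner{w}{M_0w}$. Hence, where
$D\ge0$,
\begin{equation}\label{eq:energy}
e_t-j_z=\inner{(H_t-(HM)_z+2HB)w}{w},\qquad |j|\le(|m|+\sqrt D)\,e .
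\end{equation}

\begin{lemma}\label{lem:hyp}
Suppose that $w=0$ on a regular curve which is non-characteristic at its
point $o$.
\begin{enumerate}
\item If $\mathcal D(o)>0$, then $w=0$ near $o$.
\item If $\mathcal D$ vanishes to exactly first order along the curve, then
$w=0$ near $o$ on the hyperbolic side.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $o=(0,0)$, let the curve be $t=0$, and let the side under consideration
be $t\ge0$. In both cases $D\ge ct$ with $c>0$, so $|w|^2\le e/(ct)$.
Choose $L$ with $|j|\le Le$, and set
$\mathcal E(t)=\int_{|z|\le\ep-Lt}e\,dz$. By \eqref{eq:energy},
$\mathcal E'\le C\mathcal E/t$, so $t^{-C}\mathcal E$ is non-increasing.
The equation shows that $w$ is flat along $t=0$. Thus
$t^{-C}\mathcal E\to0$ as $t\to0$, and $\mathcal E=0$.
\end{proof}

\subsection{Elliptic points}
\begin{lemma}\label{lem:ell}
Let $\Omega$ be a connected open set of elliptic points in a sufficiently
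small disc about the origin. Suppose that $\Omega$ contains a one-sided
neighbourhood of an interval $I$ of the axis on which $w=0$ and
$\kappa_\nu\ne0$. Then $w=0$ on $\Omega$.
\end{lemma}
\begin{proof}
Let $n_1,n_2,n_3$ be the components of the constant vector $\nu(0)$ in the
frame $e_1,e_2,\nu$. We take the disc so small that $n_3>0$. Define a map
into the unit sphere by $N=n_1\tilde e_1+n_2\tilde e_2+n_3\tilde\nu$. By
\eqref{eq:frame},
\[
dN=\pi_1\,(n_1\tilde\nu-n_3\tilde e_1)+\pi_2\,(n_2\tilde\nu-n_3\tilde e_2),
\]
where $\pi_1=P\,du+(vR/A)\,dv$ and $\pi_2=R\,du+S\,dv$. The two vectors are
linearly independent. So in a chart of the sphere, $dN$ is $(\pi_1,\pi_2)$
followed by a smooth invertible matrix. Moreover,
\[
\pi_1\wedge\pi_2=-\Pi(S,-R)\,du\wedge dv ,
\]
and $\Pi$ is definite on $\Omega$. Thus near each point of $\Omega$, after
orienting the chart suitably, $|dN|^2\le C\det dN$. By Fact \ref{f:IS}, the
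open set on which $N$ is locally constant is closed in $\Omega$. It
suffices to show that this set is not empty, since $dN=0$ implies $w=0$.

The map $N$ is constant on $I$. Near a point of $I$, use the coordinates
$u$ and $t=|v|^{3/2}$ on $\Omega$, and extend $N$ to $t\le0$ by that
constant. The extension is continuous. It belongs to $W^{1,2}$, because
$N_u$ is bounded and $N_t=O(t^{-1/3})$. Since $a\ne0$ and $av>0$ here,
$|\Pi(S,-R)|\ge c(S^2+|v|R^2)$. Hence, in the coordinates $(u,t)$,
\[
|dN|^2\le C|v|^{-1}(S^2+|v|R^2),\qquad
\det dN\ge c|v|^{-1/2}(S^2+|v|R^2).
\]
So $|dN|^2\le C|t|^{-1/3}\det dN$ on both sides of $t=0$. As $|t|^{-1/3}$
is integrable, Fact \ref{f:IS} shows that $N$ is constant near this point.
\end{proof}

\section{Zeros of the limiting normal curvature}
In this section $\kappa_\nu(0)=0$ and $\kappa_\nu'(0)\ne0$. Using the values
at the origin, set
\[
\alpha=\frac{2\kappa_\nu'}{\kappa_c},\quad\beta=-\kappa_s,\quad
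\rho=\frac{2\kappa_t}{\kappa_c},\quad
\chi(\lambda)=\lambda^3+2\rho\lambda^2+\beta\lambda+\alpha .
\]
Then $\chi(-\rho)=2\Delta/\kappa_c^3$, so \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:star2}
\alpha\rho<0\quad\text{and}\quad\alpha\chi(-\rho)<0 .
\end{equation}
Replacing $v$ by $-v$ changes the signs of $\alpha$ and $\rho$, and
preserves \eqref{eq:star2}.

If $w=0$ on the axis, then $a=\alpha u+\beta v+O(u^2+v^2)$ and $b(0)=\rho$.
So the linear part of $\Pi$ at the origin is
\[
\Pi_0(X,Y)=(\alpha u+\beta v)X^2+2\rho vXY+vY^2 .
\]
For $v\ne0$, its zeros have the slopes $Y/X=-\rho\pm\sqrt q$, where
$q=\rho^2-\beta-\alpha u/v$. Note that $q$ is an affine function of $u/v$,
and that
\begin{equation}\label{eq:q}
q=(\lambda+\rho)^2-\chi(\lambda)/\lambda\quad\text{on the line }
v=\lambda u .
\end{equation}

\subsection{Uniqueness}
\begin{proposition}\label{prop:uniq}
Suppose that $\Delta(0)\ne0$ and that \eqref{eq:star} does not hold. If
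$w=0$ on the axis, then $w=0$ near the origin.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the support of $w$ in a small punctured disc.

\emph{Step 1: $\Sigma$ consists of hyperbolic points.}
We have $d=\alpha u+(\beta-\rho^2)v+O(u^2+v^2)$. So $\{d=0\}$ is a regular
curve transverse to the axis, and the two curves cut the disc into four
sectors. The two elliptic sectors are each adjacent to a half-axis, so
$w=0$ on them by Lemma \ref{lem:ell}.

On $\{d=0\}$ we have $\Pi=(v/A)(Y+AbX)^2$. The tangent vector of this curve
at the origin is $((\rho^2-\beta)/\alpha,1)$, and on it
$Y+\rho X=\chi(-\rho)/\alpha\ne0$. Hence both curves are non-characteristic
away from the origin. By Lemma \ref{lem:hyp}, $\Sigma$ meets neither of
them.

Suppose now that $\Sigma$ accumulates at the origin. Replacing $v$ by $-v$
if necessary, we may assume that $\Sigma_+=\Sigma\cap\{v>0\}$ does so. Let
$V$ be the smallest closed sector containing the rays
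$\{v=\lambda u,\ v>0\}$, where $\lambda$ runs over the real roots of
$\chi$.

\emph{Step 2: all limiting directions of $\Sigma_+$ at the origin lie in
$V$.} Write $(u,v)=\exp(\sigma)(\cos\theta,\sin\theta)$. Let $\theta_0$ be
the lower limit of $\theta$ on $\Sigma_+$ as $\sigma\to-\infty$. Take points
$(\sigma_n,\theta_n)\in\Sigma_+$ with $\sigma_n\to-\infty$ and
$\theta_n\to\theta_0$. Fix $\ep>0$ and a large negative $\sigma_*$. The
function
\[
\phi_n=\theta+\ep\sqrt{1+(\sigma-\sigma_n)^2}
\]
attains its minimum on $\Sigma_+\cap\{\sigma\le\sigma_*\}$ at some point
$o_n$. Comparison with $(\sigma_n,\theta_n)$ gives $\theta(o_n)\le\theta_n$
and $|\sigma(o_n)-\sigma_n|\le1+\pi/\ep$. Hence $\sigma(o_n)\to-\infty$ and
$\theta(o_n)\to\theta_0$.

For large $n$, $w$ vanishes on the level curve of $\phi_n$ near $o_n$. By
Lemma \ref{lem:hyp} this curve is characteristic at $o_n$. It satisfies
$|d\theta/d\sigma|\le\ep$. Letting $n\to\infty$ and then $\ep\to0$, we see
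that $\Pi_0$ vanishes on the radial direction at the angle $\theta_0$:
\[
\alpha\cos^3\theta_0+\beta\cos^2\theta_0\sin\theta_0
+2\rho\cos\theta_0\sin^2\theta_0+\sin^3\theta_0=0 .
\]
Thus $\tan\theta_0$ is a root of $\chi$. The same holds for the upper limit
of $\theta$.

\emph{Step 3: there is a linear function $t$, positive on
$V\setminus\{0\}$, whose level lines are non-characteristic for $\Pi_0$
there.} By \eqref{eq:q} and $\chi(-\rho)\ne0$, we have $q>0$ on the rays
spanning $V$, hence on $V\setminus\{0\}$. Since $\Pi_0(0,1)=v$ and
$\Pi_0(1,-\rho)=-vq$, the level lines of $u$ and of $v+\rho u$ are
non-characteristic.

If all real roots of $\chi$ have the same sign, take $t=\pm u$. Otherwise
take $t=v+\rho u$. On the ray of a root $\lambda$ it equals
$v(\lambda+\rho)/\lambda$, so we must check that no root lies between $0$
and $-\rho$. For this check we may assume $\alpha<0$, replacing
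$\chi(\lambda)$ by $-\chi(-\lambda)$. Then the roots are
$\lambda_3\le\lambda_2<0<\lambda_1$. Their sum is $-2\rho$, which gives
$\lambda_3<-\rho<\lambda_1$. So only $\lambda_2$ could lie between $0$ and
$-\rho$. In that case $\lambda_3<-\rho<\lambda_2<0$, so $\rho>0$ and
$\chi(-\rho)>0$. This is \eqref{eq:star2}, which was excluded.

\emph{Step 4.} Take a slightly wider closed sector $V'$ on which $v$, $q$
and $t$ are still positive away from the origin, and the level lines of $t$
are still non-characteristic. Near the origin, $\Sigma_+$ lies in the
interior of $V'$. Divide the second equation of \eqref{eq:lin} by $v$, and
use linear coordinates $(t,z)$. On $V'$ the function $a/v$ is bounded and
its gradient is $O(1/t)$. Therefore, for small $t$, the system
$w_t=Mw_z+Bw$ satisfies
\[
|M|\le C,\qquad D\ge c>0,\qquad|\nabla M|+|B|\le C/t .
\]
Let $\mathcal E(t)$ be the integral of $e$ over the level line of $t$ in
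$V'$. There are no boundary terms, so \eqref{eq:energy} gives
$\mathcal E'\le C\mathcal E/t$. By Lemma \ref{lem:jet},
$\mathcal E=O(t^n)$ for every $n$. Hence $\mathcal E=0$, which contradicts
the assumption on $\Sigma_+$.
\end{proof}

\subsection{Non-uniqueness}
\begin{proposition}\label{prop:non}
If $f$ satisfies \eqref{eq:star}, then there is a cuspidal edge $\tilde f$
with the same first fundamental form such that $\tilde f-f$ is flat along
the axis, but $\tilde f$ is not congruent to $f$.
\end{proposition}
\begin{proof}
We may assume that $\alpha<0<\rho$. Then $\chi(-\rho)>0>\chi(0)$. So $\chi$
has roots $\lambda_2\in(-\rho,0)$ and $\lambda_1>0$, and it is negative
between them. Choose $m_1\in(0,\lambda_1)$, choose $m_2\in(\lambda_2,0)$
close to $\lambda_2$, and set
\[
V=\{v\ge m_1u,\ v\ge m_2u\}.
\]
By \eqref{eq:q}, we have $q>(m_1+\rho)^2$ on the right boundary ray of $V$,
and $0<q<(m_2+\rho)^2$ on the left one.

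Since $s\ne0$, we can eliminate $p$ from \eqref{eq:GC}. For $v>0$ this
gives a system
\begin{equation}\label{eq:W}
W_u=M(u,v,W)W_v+B(u,v,W),\qquad W=(r,s).
\end{equation}
Its characteristics are the zeros of $\Pi$, with $a=p/s$ and $b=r/(As)$.
Let $W_0$ be the solution belonging to $f$. We have
$p/v=(k_v/v+r^2/A)/s$, and $k_v/v$ is bounded on $V$. Hence there are
$L,\ep_0>0$ and a small rectangle
$\mathcal R=\{|u|\le u_0,\ |v|\le2Lu_0\}$ with the following property. If
$|W-W_0|<\ep_0$, then $s\ne0$, and on $V\cap\mathcal R\setminus\{0\}$ the
characteristic slopes $\mu_\pm=dv/du$ are real and satisfy
\[
-L\le\mu_-<\mu_+\le L,\quad
\mu_+>m_1\ \text{on the right ray},\quad
\mu_+<m_2\ \text{on the left ray}.
\]
Consequently, for $0<h<Lu_0$, the $\mu_+$-characteristic $\Gamma_h$ through
$(0,h)$ is a graph over $[-u_0,u_0]$. It stays in the interior of $V$ and
below the top of $\mathcal R$.

\emph{Claim.} Let $W$ be a solution on $\mathcal R$ with $|W-W_0|<\ep_0$,
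and let $o=(0,2h)$ with $0<2h<Lu_0$. Then there is a smooth family of
solutions $W^\ep$ on $\mathcal R$ such that $W^0=W$, $W^\ep=W$ below
$\Gamma_h$, and $\partial_\ep W^\ep(o)\ne0$ at $\ep=0$.

By \eqref{eq:W}, the difference $w=W^\ep-W$ must solve a system
\[
w_u=M_1(u,v,w)w_v+B_1(u,v,w)w .
\]
For small $w$, it is strictly hyperbolic near the compact part
$\mathcal R'$ of $\mathcal R$ on and above $\Gamma_h$. Extend it to the
strip $|u|\le u_0$ by composing the coefficients with a smooth map of the
strip into a small neighbourhood of $\mathcal R'$ which is the identity
near $\mathcal R'$.

Prescribe $w=\ep\psi$ on $u=u_0$, with $\psi$ compactly supported above
$\Gamma_h$. For small $\ep$, Fact \ref{f:hyp} gives a solution on the whole
strip. Regarding $(M_1(u,v,w)-M_1(u,v,0))w_v$ as a term of order zero in
$w$, we see that $w$ solves a linear system with the unperturbed
characteristics. Both characteristics through a point below $\Gamma_h$ stay
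below it as $u$ increases. So $w=0$ below $\Gamma_h$, and $W^\ep=W+w$ is a
solution on $\mathcal R$.

The derivative $\partial_\ep w$ at $\ep=0$ solves the linearized system
with data $\psi$. In suitably normalized characteristic components, that
system is $(\partial_u+\mu_\pm\partial_v)w_\pm=c_\pm w_\mp$. Choose $\psi$
with $\psi_-=0$ and $0\le\psi_+\le1$, where $\psi_+$ equals $1$ at the end
of $\Gamma_{2h}$ and is supported in an interval of length $\ell$. Solve by
successive integration along characteristics. The first term is supported
in a band of width $O(\ell)$, which the $\mu_-$-characteristics cross
transversally. So the remaining terms add up to $O(\ell)$, and
$w_+(o)=1+O(\ell)$. Taking $\ell$ small proves the claim.

Now take points $o_n=(0,2h_n)\to0$, and construct $W_n$ from $W_{n-1}$ by
the claim. We can arrange that $W_n(o_n)$ differs from the values at $o_n$
of the finitely many pairs
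\begin{equation}\label{eq:pairs}
\big(\pm r(\pm u,\pm v),\ \pm s(\pm u,\pm v)\big),\qquad(r,s)=W_0 .
\end{equation}
At the same time, $W_n-W_{n-1}$ can be made as small as we like in $C^n$.
Hence we can arrange that $W_n$ converges in $C^\infty$ to a solution
$W_\infty$ with $s\ne0$ which differs from all of \eqref{eq:pairs} at every
$o_n$. By Lemma \ref{lem:normal}, the corresponding cuspidal edge
$\tilde f$ is not congruent to $f$. Since $W_\infty=W_0$ outside $V$, we
may take $\tilde f=f$ outside $V$. Then $\tilde f-f$ is flat along the
axis.
\end{proof}

\section{Geometric invariants which determine the germ}
We can now state the main theorem. The invariants of both maps are taken
in common coordinates \eqref{eq:metric}, and $\Delta$ is given by
\eqref{eq:Delta}.

\begin{theorem}\label{thm:main}
Let $f$ and $\tilde f$ be $C^\infty$ cuspidal edges with the same first
fundamental form and the same functions $\kappa_c$ and $\kappa_t$. Let
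$\Phi$ be the isometry of $\R^3$ taking the point $\tilde f(0)$ and the
frame of $\tilde f$ at $0$ to those of $f$.
\begin{enumerate}
\item[{\rm(a)}] If $\kappa_s$ or $\kappa_\nu$ is not flat at $0$, then
$f-\Phi\circ\tilde f$ is flat at $0$. In particular,
$f=\Phi\circ\tilde f$ if both maps are real analytic and the image of the
singular curve is not a straight line.
\item[{\rm(b)}] If $\kappa_\nu(0)\ne0$, then $f=\Phi\circ\tilde f$ as germs.
\item[{\rm(c)}] If $\kappa_\nu(0)=0$, $\kappa_\nu'(0)\Delta(0)\ne0$ and
\eqref{eq:star} does not hold, then $f=\Phi\circ\tilde f$ as germs.
\end{enumerate}
On the other hand, for every $f$ which satisfies $\kappa_\nu(0)=0$ and
\eqref{eq:star}, there is such an $\tilde f$ which is not congruent to $f$.
\end{theorem}
\begin{proof}
By assumption $w=0$ on the axis. In case (a), Lemma \ref{lem:jet} shows
that $R$ and $S$, and hence $P$, are flat at $0$. The assertion then
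follows from \eqref{eq:frame}. In case (b), we have $d(0)=a(0)\ne0$. So the
axis is non-characteristic and $\mathcal D$ vanishes on it to first order.
Lemma \ref{lem:hyp} gives $w=0$ on one side, and Lemma \ref{lem:ell} gives
$w=0$ on the other. Case (c) is Proposition \ref{prop:uniq}, and the last
assertion is Proposition \ref{prop:non}.
\end{proof}

\begin{remark}
When $\kappa_\nu(0)\ne0$, the order of the data needed for a finite jet is
explicit. For $n\ge3$, the jets $j^nA$, $j^{n-2}\kappa_\nu$ and
$j^{n-3}\kappa_t$ determine $j^{n-2}p$, $j^{n-3}r$ and $j^{n-3}s$, by
\eqref{eq:GC} and induction on the number of $v$-derivatives. By
\eqref{eq:frame}, they determine $j^nf$ up to an isometry. Since $j^3A$
amounts to $\kappa_s$, $\kappa_s'$ and $\kappa_\nu\kappa_c$, the case $n=3$
is the result of Martins and Saji quoted in the introduction.
\end{remark}

\begin{corollary}\label{cor:dual}
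Let $f$ be a cuspidal edge with $\kappa_\nu(0)\ne0$. Suppose that
$\gamma(u)=f(u,0)$ lies in a plane for $u\le0$, but leaves this plane for
arbitrarily small $u>0$. Then $f$ is the only $C^\infty$ cuspidal edge with
its first fundamental form and with the singular curve $\gamma(u)$. In
particular, $f$ has no isometric dual.
\end{corollary}
\begin{proof}
Let $\tilde f$ be such a cuspidal edge. Since
$\gamma''=\kappa_se_2+\kappa_\nu\nu$ and $\kappa_s$ is intrinsic, we have
$\tilde\kappa_\nu=\pm\kappa_\nu$. The same formula shows that $\gamma$,
$\kappa_s$ and $\kappa_\nu$ determine the frame along the axis, and hence
$\kappa_t$. Also $\kappa_c=2k_v/\kappa_\nu$. So if the sign is $+$, then
$\tilde f=f$ by Theorem \ref{thm:main}(b).

If the sign is $-$, let $\Psi$ be the reflection in the given plane. Then
$\Psi\circ\tilde f$ and $f$ have the same $\kappa_\nu$ and $\kappa_c$. For
$u\le0$ they have the same singular curve, hence the same frame and the
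same $\kappa_t$. By Lemma \ref{lem:ell}, $w=0$ for this pair on a whole
half-disc, and so on the axis near $0$. Thus $\Psi\circ\gamma=\gamma$ near
$0$, which is a contradiction.
\end{proof}

\subsection{Examples}
All cylinders over plane cusps have the first fundamental form
$du^2+v^2dv^2$ and satisfy $\kappa_s=\kappa_\nu=\kappa_t=0$. A cusp is not
determined by its cuspidal curvature, so the hypothesis of (a) cannot be
dropped. Next, the map
\[
f(u,v)=\Big(u,\ \frac{u^2+v^2}{2},\
-\frac{u^3}{4}+\frac{3uv^2}{4}+\frac{v^3}{3}\Big)
\]
has $(\kappa_s,\kappa_\nu,\kappa_\nu',\kappa_t,\kappa_c)=(1,0,-3,3/2,2)$ and
$\Delta=15/2$ at the origin. It satisfies \eqref{eq:star}. So it is
determined by our data among real analytic germs, but not among $C^\infty$
germs. Finally, Corollary \ref{cor:dual} applies to
$(u,\ \psi(u)+v^2/2,\ u^2/2+v^3/6)$, where $\psi=0$ for $u\le0$ and
$\psi=\exp(-1/u)$ for $u>0$.

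\section{Realization of the invariants}
A cuspidal edge with $\kappa_\nu\ne0$ has a non-parabolic first fundamental
form. We prove the converse, which is due to Kossowski \cite{K} for real
analytic metrics.

\begin{theorem}\label{thm:real}
Let $J$ be a compact interval, and let \eqref{eq:metric} be a $C^\infty$
metric which is non-parabolic along $J\times\{0\}$. Let $p_0,r_0$ be
$C^\infty$ functions on $J$, with $p_0$ nowhere zero. Then for any $n$ and
any $\ep>0$, the metric is, near $J\times\{0\}$, the first fundamental form
of a $C^\infty$ map which has cuspidal edges along $J\times\{0\}$ and
satisfies
\[
\kappa_\nu=p_0,\qquad\|\kappa_t-r_0\|_{C^n(J)}<\ep .
\]
\end{theorem}
\begin{proof}
After replacing $v$ by $-v$ and applying a reflection if necessary, we may
assume that $k_v<0$ and $p_0>0$. Extend $k,p_0,r_0$ periodically in $u$,
keeping these signs, and extend $A$ by \eqref{eq:metric}. Then $u$ runs
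over a circle $\T$. We write $\|\cdot\|_m$ for the norm of $H^m(\T)$, which
is an algebra for $m\ge1$.

\emph{Step 1: reduction.} We use a variant of the Riemann invariants
(cf.\ \cite{HH}). Set $h=\sqrt{-k_v/A}$ and, for $x>0$,
\[
p=h/x,\qquad r=Ahy/x,\qquad s=Ah(vy^2-x^2)/x .
\]
The first equation of \eqref{eq:GC} then holds, and the other two are
equivalent to
\begin{equation}\label{eq:xy}
x_v-vyx_u+vxy_u=F,\qquad y_v-vyy_u+xx_u=G,
\end{equation}
where
\begin{align*}
F&=x\Big(\frac{h_v}{h}-\frac{h_u}{h}vy+kA(vy^2-x^2)\Big),\\
G&=\frac{yF}{x}+\frac{(Ah)_u}{Ah}(vy^2-x^2)-\frac{(A^2h)_v}{A^2h}\,y .
\end{align*}
We need only that $F$ and $G$ are polynomials in $x,y$ with smooth
coefficients, and that $F|_{v=0}$ does not depend on $y$.

Put $x_0=h(u,0)/p_0$. Replace $du,x,y$ by $du/x_0$, $x/x_0$, $y/x_0$. This
preserves the form of \eqref{eq:xy} and the two properties of $F,G$. So it
remains to solve \eqref{eq:xy} with $x(u,0)=1$ and with $y(u,0)$ close in
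$C^n$ to a given function $y_0(u)$.

\emph{Step 2: the elliptic side.} Fix $m=n+1$ and consider
$\T\times[-\delta,0]$. Set
\[
x^0=1+vF(u,0,1,0),\qquad x=x^0+\xi,\qquad y=y_0+\eta,\qquad w=(\xi,\eta).
\]
Then \eqref{eq:xy} reads
$\mathcal Lw:=(\xi_v+v\eta_u,\ \eta_v+\xi_u)=(g_1,g_2)$, where
\begin{align*}
g_1&=F-x^0_v+vyx_u-vxy_0'-v(x-1)\eta_u,\\
g_2&=G+vyy_u-xx^0_u-(x-1)\xi_u .
\end{align*}
Define Hilbert spaces $\mathcal X$ and $\mathcal Y$ by the norms
\begin{align*}
\|w\|_{\mathcal X}^2&=\int_{-\delta}^0\big(|v|^{-1}\|\xi_v\|_m^2
+\|\xi_u\|_m^2+\|\eta_v\|_m^2+|v|\|\eta_u\|_m^2\big)dv,\\
\|g\|_{\mathcal Y}^2&=\int_{-\delta}^0\big(|v|^{-1}\|g_1\|_m^2
+\|g_2\|_m^2\big)dv,
\end{align*}
where the elements of $\mathcal X$ are required to satisfy
$\xi(u,0)=\eta(u,-\delta)=0$.

The cross terms in $\|\mathcal Lw\|_{\mathcal Y}^2$ are
$2\iint(\eta_v\xi_u-\xi_v\eta_u)$ and the same expression for the
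$u$-derivatives of $w$. They vanish by the boundary conditions. Hence
$\mathcal L:\mathcal X\to\mathcal Y$ is an isometry. On each Fourier mode
it is a two-point boundary value problem for a linear system of ordinary
differential equations, so injectivity implies solvability. Thus
$\mathcal L$ has dense range, and it is onto.

Integration in $v$ gives
\begin{equation}\label{eq:sup}
\|\xi(\cdot,v)\|_m\le|v|\,\|w\|_{\mathcal X},\qquad
\|\eta(\cdot,v)\|_m\le\delta^{1/2}\|w\|_{\mathcal X}.
\end{equation}
On the unit ball of $\mathcal X$ we therefore have $\|x-1\|_m\le C|v|$.
Since $F|_{v=0}$ does not depend on $y$, also $\|F-x^0_v\|_m\le C|v|$. So,
with $C$ independent of $\delta$,
\begin{align*}
\|g_1\|_m&\le C|v|\big(1+\|\xi_u\|_m+|v|\|\eta_u\|_m\big),\\
\|g_2\|_m&\le C\big(1+|v|\|\xi_u\|_m+|v|\|\eta_u\|_m\big),
\end{align*}
and $\|g\|_{\mathcal Y}\le C\delta^{1/2}$. Applying \eqref{eq:sup} to each
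factor in turn gives the same bound for the derivative of the polynomial
map $w\mapsto g$. Hence, for small $\delta$, the map
$w\mapsto\mathcal L^{-1}g$ is a contraction of the unit ball into its
interior. Its fixed point solves \eqref{eq:xy}, with $x>0$, $x(u,0)=1$ and
$\|y(\cdot,0)-y_0\|_m\le\delta^{1/2}$.

For smoothness we use the translation argument of \cite{An}. Translate all
coefficients by $c$ in the variable $u$. This gives a contraction which
depends smoothly on $(c,w)$, and whose fixed point is $w(u+c,v)$. By the
implicit function theorem, this fixed point is a smooth function of $c$
with values in $\mathcal X$. So all $u$-derivatives of $w$ belong to
$\mathcal X$, and they are continuous by \eqref{eq:sup}. By \eqref{eq:xy},
$w$ is smooth on the closed strip.

\emph{Step 3: the hyperbolic side.} Extend the solution $(x,y)$ of Step 2
to a smooth pair $Z$ defined also for $v>0$. It satisfies \eqref{eq:xy} up
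to an error which is flat along $v=0$. For $v>0$, the system \eqref{eq:xy}
becomes symmetric hyperbolic when its second equation is multiplied by
$v$. For small $\tau>0$, let $Z+w^\tau$ be the solution for $v\ge\tau$ with
$w^\tau=0$ at $v=\tau$ (Fact \ref{f:hyp}). Write $w^\tau=(\xi,\eta)$ and
$\mathcal E_l=\|\xi\|_l^2+v\|\eta\|_l^2$.

As long as $\|w^\tau\|_2\le1$, the pair $w^\tau$ is bounded in $C^1$.
Integration by parts and Moser's product and commutator inequalities
\cite[Chapter 13]{Ta} then give, for all $l\ge2$ and all $i$,
\[
\mathcal E_l'\le C_l\|w^\tau\|_l^2+C_{l,i}v^i
\le\frac{C_l}{v}\,\mathcal E_l+C_{l,i}v^i ,
\]
with constants independent of $\tau$. Multiplying by $v^{-C_l}$ and
integrating from $\tau$, we obtain $\|w^\tau\|_l\le C_{l,i}'v^i$ for all
$l$ and $i$.

The case $l=2$ shows that the bound $\|w^\tau\|_2\le1$ persists up to some
$v=\delta'>0$ independent of $\tau$. So the solutions exist, and all these
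estimates hold, on $[\tau,\delta']$. As $\tau\to0$, a subsequence converges
in $C^\infty$ on compact subsets of $\T\times(0,\delta']$. All
$u$-derivatives of the limit $w$ are $O(v^i)$ for every $i$. By the
equation, so are all its other derivatives. Thus $Z+w$, with $w=0$ for
$v\le0$, is a smooth solution on both sides of the axis.

We have solved \eqref{eq:GC} near $J\times\{0\}$, with $p=p_0$ and
$s=k_v/p_0\ne0$ on the axis. For small $\delta$, $r(u,0)$ is as close to
$r_0$ in $C^n$ as required. Integrating \eqref{eq:frame} gives the map.
\end{proof}

\begin{remark}
The approximation of $r_0$ cannot be replaced by equality. Suppose that
$(\kappa_\nu,\kappa_t)$ is realized for a given metric, with
$\kappa_\nu(0)\ne0$. Let $\psi(u)$ vanish for $u\le0$, but not identically
near $0$. By Lemma \ref{lem:ell}, no $C^\infty$ germ realizes
$(\kappa_\nu,\kappa_t+\psi)$ for that metric.
\end{remark}

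\end{document}
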